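\documentclass[reqno,tbtags,a4paper,12pt]{amsart}
\usepackage[in]{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bx}{\bar{x}}
\DeclareMathOperator{\lk}{lk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{propos}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{constr}[theorem]{Construction}
\newtheorem{ex}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Minimal balanced triangulations of $\CP^2$]{The five minimal balanced
triangulations of the complex projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the complex projective plane has exactly five $15$-vertex
triangulations with a regular colouring of vertices, or equivalently with a
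chess colouring of four-dimensional simplices. One of them is Gaifullin's
triangulation and four are new. One of the new triangulations has $f$-vector
$(15,84,216,240,96)$. In every positive dimension it has strictly fewer
simplices than any other regularly coloured triangulation of any
four-dimensional manifold with Euler characteristic at least~$3$. For every
odd $n\ge5$ we also construct a regularly coloured triangulation of an
$S^{n-2}$-bundle over~$S^2$ with the least possible number $3n+3$ of vertices.
For $n\equiv1\pmod4$ this bundle is $S^2\times S^{n-2}$.
\end{abstract}

\maketitle

\section*{Introduction}

A triangulation of an $n$-dimensional manifold is called \textit{balanced} if
its vertices can be painted in $n+1$ colours so that adjacent vertices get
different colours. In 2009 A.\,A.\,Gaifullin~\cite{Gai09} found a balanced
triangulation~$X$ of~$\CP^2$ with $15$ vertices. We recall three facts from
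his paper.

\begin{itemize}
\item A balanced triangulation of an $n$-dimensional manifold other than the
sphere has at least $3n+3$ vertices. So $X$ has the least possible number of
vertices.
\item A triangulation of a simply-connected manifold is balanced exactly when
its top-dimensional simplices have a chess colouring.
\item The $f$-vector of~$X$ is $(15,90,240,270,108)$.
\end{itemize}

The question whether $X$ is the only balanced $15$-vertex triangulation
of~$\CP^2$ was left open in~\cite{Gai09}. Nor does the bound on the number of
vertices tell us how few simplices of higher dimensions are needed. In this
paper we solve both problems.

In section~\ref{s_constr} we construct four more balanced $15$-vertex
triangulations $X_1$, $X_2$, $X_3$, $X_4$ of~$\CP^2$. They have $96$, $104$,
$104$, and $108$ four-dimensional simplices. In section~\ref{s_class} we prove
that there are no others. In fact we find all cases of equality in the bound
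$3n+3$ for $n=4$. These are $X,X_1,\dots,X_4$, and one known triangulation
of $S^1\times S^3$ (Theorem~\ref{t_class}). In particular, $S^2\times S^2$ and
the connected sums of two copies of~$\CP^2$ require at least $16$ vertices. In
section~\ref{s_min} we drop the restriction on the number of vertices. We
prove that among all balanced four-dimensional manifolds with $\chi\ge3$ the
complex~$X_1$ is the unique minimizer of each of the numbers
$f_1,f_2,f_3,f_4$ (Theorem~\ref{t_min}). The proofs do not use a computer.

The bound $3n+3$ has been studied by several authors since~\cite{Gai09}.
S.\,Klee and I.\,Novik~\cite{KlNo16} attained it in every dimension by a
sphere bundle over the circle, and H.\,Zheng~\cite{Zhe16} determined the
minimal numbers of vertices for all such bundles. L.\,Venturello~\cite{Ven19}
obtained small balanced triangulations in dimensions $2$ and~$3$. The work
closest to our classification is the paper~\cite{Zhe20} by H.\,Zheng. It
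treats balanced three-dimensional spheres with $12$ vertices, neighbourly
four-dimensional spheres with $15$ vertices, and an $18$-vertex
five-dimensional manifold with $H_2=\Z_2$. For $S^2\times S^{n-2}$ the best
construction we know of is due to A.\,Wang and H.\,Zheng~\cite{WaZh} and has
$4n+4$ vertices. In section~\ref{s_bundle} we extend the construction of~$X_1$
and attain the bound $3n+3$ by a simply-connected manifold in every odd
dimension $n\ge5$. For $n\equiv1\pmod 4$ this manifold is $S^2\times S^{n-2}$
(Theorem~\ref{t_bundle}).

We encode complexes by polynomials over~$\Z_2$. This encoding is known in the
theory of latin trades; see V.\,N.\,Potapov~\cite{Pot} and D.\,S.\,Krotov and
V.\,N.\,Potapov~\cite{KrPo}, where the corresponding subsets of the ternary
cube are studied from the enumerative point of view. To recognize~$\CP^2$ we
decompose it into three balls, as in~\cite{BaKu92} and~\cite{Gai09}. This is a
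trisection in the sense of~\cite{GaKi16}.

\section{Simplicial complexes $X_1,\dots,X_4$}
\label{s_constr}

We work in the piecewise linear category. Unless a boundary is mentioned, a
\textit{manifold} is a closed connected combinatorial manifold. Let $K$ be a
balanced $n$-dimensional manifold with colours $1,\dots,N$, where $N=n+1$. The
colouring is unique up to a permutation of colours. We write $K_{ij}$ and
$K_{ijk}$ for the full subcomplexes on the vertices of the indicated colours,
and $h_{ij}=h_{ij}(K)$ for the first Betti number of the graph~$K_{ij}$. A
\textit{gap} is a pair of non-adjacent vertices of different colours. The link
of an edge has at least two vertices of each remaining colour. This gives the
following rule.

\medskip\noindent
(T) \textit{If two vertices of different colours form gaps with two different
vertices of a third colour, and this third colour has three vertices, then the
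first two vertices form a gap.}
\medskip

We call $K$ \textit{ternary} if every colour has at most three vertices. In
this case we name the vertices of colour~$i$ by $a_i,b_i,c_i$, where one name
may be unused, and regard $a,b,c$ as the non-zero vectors of~$\Z_2^2$. Every
$(n-1)$-simplex lies in two $n$-simplices. Hence the indicator function of the
set of $n$-simplices is an $N$-linear form over~$\Z_2$. Conversely, a non-zero
$N$-linear form defines a pure complex in which every $(n-1)$-simplex lies in
two $n$-simplices. For $N\ge2$ this complex is connected, since each component
has at least two vertices of each colour. We identify the complex with the
form.

Let the letters $a,b,c$ also denote the non-zero linear forms that vanish on
the vectors $a,b,c$ respectively. Thus $a+b+c=0$. A \textit{word} of
length~$N$ in these letters stands for the product of the corresponding linear
forms, and is the boundary of a cross-polytope. We often write
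$$
x_i,\qquad \bx_i=1+x_i,\qquad 1
$$
for the letters $a$, $b$, $c$ in position~$i$. A form then becomes a
polynomial of degree at most one in each variable. \textit{The links of $a_i$
and $b_i$ are obtained by putting $x_i=0$ and $x_i=1$, and the link of~$c_i$
is the coefficient of~$x_i$.} These three links sum to zero. We call the
vertices $a_i$ and $b_i$ \textit{finite}. Renaming the vertices of a colour
permutes the letters in the corresponding position.

A non-zero bilinear form is either a word, that is, a quadrangle, or a
hexagon. The hexagon whose gaps are the pairs of vertices with equal names is
$$
H=ab+ba=bc+cb=ca+ac=x_1+x_2.
$$
In this notation the triangulation of~\cite{Gai09} is
$$
X=\bx_5(x_1+x_2)(x_3+x_4)+x_5(x_1+x_3)(x_2+x_4).
$$

\begin{constr}
Define four-dimensional complexes by
\begin{align*}
X_1&=(x_1+x_2)(x_3+x_4)+x_1+x_3+x_5,\\
X_2&=x_1(x_4+x_5)+x_4\bx_5+x_2\bx_4\bx_5+x_3x_4x_5+x_2x_3,\\
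X_3&=x_5(x_1+x_2)(x_3+x_4)+x_1x_4+x_2x_3+1,\\
X_4&=(x_1+x_2)(1+x_3x_4x_5)+x_1\bx_2x_3+\bx_1x_4+x_2x_5.
\end{align*}
\end{constr}

To study them we begin with lower dimensions. Every non-zero trilinear form is
a closed surface. \textit{It is a sphere if and only if it is a sum of at most
two words.} Indeed, a sphere with at most $9$ vertices has at most $14$
triangles. So either one of the three links of colour~$1$ is zero or two of
them are quadrangles, and in both cases two words suffice. Conversely, the sum
of two words differing in one, two, or three positions is respectively an
octahedron, the suspension over a hexagon, or the connected sum of two
octahedra. We say that these spheres have \textit{types} $8$, $12$, and~$14$,
according to the number of triangles. The surface $x_1+x_2+x_3$ has $16$
triangles and is not a sphere.

In a sphere of type~$14$, each colour has one vertex whose letter occurs in
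neither word. These are the three vertices of degree~$6$, and we call this
triple the \textit{centre}. The two words are determined by the sphere, since
they can be read from the links of the vertices of degree~$4$.

Let $E_n=a\cdots a+b\cdots b+c\cdots c$, where the words have length $n+1$.
The complexes $E_3$ and $E_4$ have $42$ and $90$ top-dimensional simplices.
All vertex links of~$E_3$ have type~$14$, so $E_3$ has no gaps. The
three-dimensional part of the next proposition should be compared
with~\cite[Section~3]{Zhe20}, where the same intersections of links are used.

\begin{propos}\label{p_top}
Let $K$ be a ternary manifold of dimension $n=3$ or $n=4$. Then either
$K\cong E_n$ and $H_1(K)\ne0$, or the following holds. If $n=3$, then $K$ is a
sphere. If $n=4$, then $\chi(K)\ge2$, and $K$ is piecewise linearly
homeomorphic to $S^4$ if $\chi(K)=2$ and to $\CP^2$ if $\chi(K)=3$.
\end{propos}

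\begin{proof}
If the last colour has two vertices, then $K$ is the suspension over a sphere.
So let it have three vertices, with links $S_1,S_2,S_3$. Put
$\Sigma=S_1\cap S_2\cap S_3$ and $P_i=S_j\cap S_k$, where
$\{i,j,k\}=\{1,2,3\}$. A simplex without the last colour lies in at least two
of the links. Hence $S_i=P_j\cup P_k$ and $P_j\cap P_k=\Sigma$.

The same notation makes sense for spheres of types $12$ and~$14$, where the
$P_i$ are three arcs with common ends. For a vertex $y\in\Sigma$, its links in
$P_i$ and in~$\Sigma$ are the corresponding subcomplexes of~$\lk y$. For a
vertex of $P_i$ outside~$\Sigma$, its link in~$P_i$ is the link of an edge
of~$K$. So for $n=3$ each $P_i$ is a possibly disconnected manifold with
boundary~$\Sigma$. We shall see below that the $P_i$ are disks whenever $K$ is
a three-dimensional sphere, and this gives the same assertion for $n=4$.

Let $\Sigma$ have $r$ components and let $P_i$ have $p_i$ components. The
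hypersurface $\Sigma$ cuts the sphere~$S_i$ into $r+1$ parts, so
$p_j+p_k=r+1$. Thus $p_i=(r+1)/2$ and $r$ is odd. Every component of~$\Sigma$
has at least $n$ vertices, and at most $3n$ vertices are available. Hence
$r=1$ or $r=3$.

Let $r=3$. Then the components of~$\Sigma$ are the boundaries of three
disjoint $(n-1)$-simplices, which use up all $3n$ vertices. Denote them by
$\tau_a,\tau_b,\tau_c$ and name the vertices accordingly. The two components
of~$P_1$ have boundaries, say, $\partial\tau_a$ and
$\partial\tau_b\cup\partial\tau_c$. The first component has no further
vertices, so it is~$\tau_a$. The second, together with $\tau_b$ and~$\tau_c$,
is a non-zero cycle modulo~$2$ in the sphere $a\cdots a$. Therefore
$P_1=a\cdots a+\tau_a+\tau_b+\tau_c$ as chains. The same holds for $P_2$ and
$P_3$ with the other two letters, and so $K\cong E_n$. The complement of an
open ball in~$K$ is a union of two balls with disconnected
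intersection~$P_1$, whence $H_1(K)\ne0$.

Let $r=1$. If $\Sigma$ is a sphere, which is automatic for $n=3$, then the
$P_i$ are balls by the Schoenflies theorem in dimensions $2$ and~$3$. The
union of two of the three stars is then a ball, and $K$ is a sphere. For $n=4$
we have
$$
\chi(K)=3-\textstyle\sum_i\chi(P_i)+\chi(\Sigma)=3-\tfrac12\chi(\Sigma),
$$
so $\Sigma$ has genus $\chi(K)-2$. Suppose that $\Sigma$ is a torus. A torus
in~$S^3$ bounds a solid torus on at least one side, so we may assume that
$P_1$ and $P_2$ are solid tori. Their meridians differ, as
$P_1\cup P_2=S^3$. Thus two different Dehn fillings of~$P_3$ give~$S^3$. A
non-trivial surgery on a non-trivial knot never gives~$S^3$~\cite{GoLu89}, so
$P_3$ is a solid torus too. The three meridians have pairwise intersection
numbers~$\pm1$. Hence they are $(1,0)$, $(0,1)$, $(1,1)$ in a suitable basis
of~$H_1(\Sigma)$. This determines $P_1\cup P_2\cup P_3$ up to a piecewise
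linear homeomorphism, which extends conically to the three stars. So $K$ is
piecewise linearly homeomorphic to~$X$, that is, to~$\CP^2$.
\end{proof}

In particular, the $15$-vertex triangulation of $S^1\times S^3$
from~\cite{KlNo16} is~$E_4$.

\begin{ex}\label{ex_table}
The following eight forms in four colours are spheres. The subscript is the
number of tetrahedra. The last column lists the types of the three vertex
links of one colour.
$$
\begin{array}{l|c|l}
\text{sphere}&(h_{12},h_{13},h_{14})&\text{types of links}\\\hline
L_{16}=1&(1,1,1)&\\
L_{24}=x_1+x_2&(1,2,2)&\\
L_{28}=x_1x_2+x_3&(2,2,2)&\\
L_{30}=x_1x_2+x_3x_4&(2,2,2)&8,8,14\\
L_{34}=x_1x_2+x_3x_4+1&(2,3,3)&8,12,14\\
L_{36}=(x_1+x_2)(x_3+x_4)&(1,4,4)&12,12,12\\
L'_{36}=x_1x_2+\bx_1x_3+x_4&(3,3,3)&12,12,12\text{ in colour }1\\
&&8,14,14\text{ in the others}\\
L_{40}=(x_1+x_2)(x_3+x_4)+x_1+x_3&(3,4,4)&12,14,14
\end{array}
$$
The first three are suspensions. The forms $L_{30}$, $L_{34}$, $L_{36}$ have
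symmetries acting transitively on colours, and their links are found at once
by substitution. In $L'_{36}=aacc+bcac+ccca$ each vertex of colour~$1$ kills
one word, and the colours $2,3,4$ are equivalent. The links of colour~$4$ are
\begin{equation}\label{e_36}
ccc,\qquad aac+bca,\qquad abc+bcb.
\end{equation}
The form $L_{40}$ is preserved by the permutation of colours $(13)(24)$, and
by $(12)$ combined with $x_4\mapsto\bx_4$. Its links of colour~$1$ are
\begin{equation}\label{e_40}
cbc+cca,\qquad aca+bac,\qquad abc+bcb.
\end{equation}
So all eight forms are manifolds, and they are spheres by
Proposition~\ref{p_top}. Note that a sum of three words is isomorphic
to~$L_{34}$ if one word differs from the other two in complementary pairs of
positions.
\end{ex}

For a four-dimensional manifold the Dehn--Sommerville relations read
\begin{equation}\label{e_DS}
f_2=4f_1-10f_0+10\chi,\qquad f_3=\tfrac52f_4,\qquad f_4=2f_1-6f_0+6\chi.
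\end{equation}
If every colour has three vertices and there are $g$ gaps, then
\begin{equation}\label{e_g}
f_1=90-g,\qquad f_4=90+6\chi-2g.
\end{equation}

\begin{propos}\label{p_exist}
The complexes $X,X_1,\dots,X_4$ are pairwise non-isomorphic balanced
triangulations of~$\CP^2$. The new ones have the following $f$-vectors and
gaps.
$$
\begin{array}{c|l|l}
X_1&(15,84,216,240,96)&c_1c_2,\ c_3c_4,\ c_1c_5,\ c_2c_5,\ c_3c_5,\ c_4c_5\\
X_2&(15,88,232,260,104)&c_1c_2,\ c_1c_3\\
X_3&(15,88,232,260,104)&c_1c_2,\ c_3c_4\\
X_4&(15,90,240,270,108)&\text{none}
\end{array}
$$
\end{propos}

\begin{proof}
We identify some vertex links with spheres from Example~\ref{ex_table}. By
Proposition~\ref{p_top} it then suffices to check two things for the remaining
vertices: the links of edges between them are sums of at most two words, and
their own links are not~$E_3$.

1) We have $X_1=L_{40}+x_5$, so the colours $1,\dots,4$ are equivalent. The
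links of colour~$1$ are
$$
\bx_2x_3+x_2x_4+x_5,\qquad x_2\bx_3+\bx_2\bx_4+x_5,\qquad \bx_3+x_4,
$$
that is, $L'_{36}$, $L'_{36}$, $L_{24}$. The links of colour~$5$ are $L_{16}$,
$L_{40}$, and $L_{40}+1=L_{40}(\bx_1,\bx_2,x_3,x_4)$.

2) The form $X_2$ is preserved when $(x_1,\dots,x_5)$ is replaced by
$(\bx_1,x_2,x_3,x_5,x_4)$ or by $(x_1,x_3,x_2,\bx_5,\bx_4)$. The links of
colour~$4$ are
$$
x_1x_5+x_2x_5+x_2\bx_3,\qquad \bx_1\bx_5+x_3\bx_5+\bx_2x_3,\qquad
x_1+\bx_2\bx_5+x_3x_5,
$$
that is, $L_{34}$, $L_{34}$, $L'_{36}$. Further, $\lk c_1=x_4+x_5\cong L_{24}$
and $\lk c_2=\bx_4\bx_5+x_3\cong L_{28}$. There remain the finite vertices of
colours $1,2,3$. Using words for the colours $4$ and~$5$, we have
\begin{equation}\label{e_X2}
X_2=x_1H+\bx_2\bx_3\,ab+\bx_2x_3\,ac+x_2\bx_3\,cb+x_2x_3\,ba.
\end{equation}
Fixing $x_1,x_2,x_3$ leaves a single word, so fixing two of these variables
leaves a non-zero sum of two words. The link of~$a_1$ has the gap $a_2a_4$,
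and the links of $a_2$ and~$b_2$ have the gap $c_1c_3$. So they are not~$E_3$.

3) The form $X_3$ is preserved by $(12)(34)$, by $(13)(24)$, and by $(12)$
combined with $x_5\mapsto\bx_5$. The links of colour~$5$ are $L_{34}$,
$L_{34}$, $L_{36}$, and $\lk c_1=x_3x_5+x_4\bx_5\cong L_{28}$. Giving the pair
$(x_1,x_2)$, and then the pair $(x_1,x_3)$, the values $00$, $10$, $01$, $11$,
we obtain
\begin{gather*}
1,\qquad \bx_3x_5+\bx_4\bx_5,\qquad \bx_4x_5+\bx_3\bx_5,\qquad x_3+\bx_4;\\
x_2x_4x_5+1,\qquad \bx_2x_4x_5+\bx_4,\qquad x_2\bx_4x_5+\bx_2,\qquad
\bx_2\bx_4\bx_5+x_2x_4.
\end{gather*}
The link of each finite vertex has one of the gaps $c_1c_2$, $c_3c_4$, so it
is not~$E_3$.

4) Using words for the colours $1$ and~$2$, we have
$$
X_4=H(1+x_3x_4x_5)+ab\,x_3+bc\,x_4+ca\,x_5.
$$
This form is preserved by the cyclic shift of letters in colours $1,2$
combined with $(345)$, and by the exchange $a\leftrightarrow b$ in these
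colours combined with $(12)(45)$. So the six vertices of colours $1,2$ are
equivalent, and so are $c_3,c_4,c_5$. We have
$$
\lk c_1=\bx_4+\bx_2x_3+x_3x_4x_5\cong L'_{36},\qquad
\lk c_3=abaa+baaa+abcc\cong L_{34}.
$$
In the first isomorphism colour~$4$ plays the part of colour~$1$. The four
values of $(x_3,x_4)$ give $acc+cab$, $bac+caa$, $cbc+caa$, $bbc+aca$. The
second and the third have type~$12$, so the links of $b_3$ and $a_3$ are
not~$E_3$.

These computations also give the gaps and the numbers~$f_4$. By~\eqref{e_g} we
get $\chi=3$ in all four cases, and Proposition~\ref{p_top} applies. The gaps
distinguish all five complexes except $X$ and~$X_4$. Every vertex link of~$X$
has $36$ tetrahedra, whereas $X_4$ has a link~$L_{34}$.
\end{proof}

\section{Ternary three-dimensional spheres}
\label{s_spheres}

The spheres $L_{30}$, $L_{34}$, $L_{36}$, $L_{40}$ were found by
H.\,Zheng~\cite[Section~3]{Zhe20}, who also excluded $12$-vertex spheres
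without gaps. The list given there omits~$L'_{36}$, which is the link of
twelve vertices of~$X$. For this reason we prove the classification in full.

\begin{propos}\label{p_spheres}
Every ternary three-dimensional sphere~$L$ is isomorphic to one of the spheres
in Example~\ref{ex_table}.
\end{propos}

\begin{proof}
If some colour has two vertices, then $L$ is a suspension, so it is $L_{16}$,
$L_{24}$, or~$L_{28}$. Let $L$ have $12$ vertices. A vertex with link of type
$8$, $12$, or $14$ lies in $3$, $1$, or $0$ gaps respectively. The gaps
between colours $i$ and~$j$ are pairwise disjoint, and their number is
$m_{ij}=4-h_{ij}$. By Alexander duality, $m_{ij}=m_{kl}$ for
$\{i,j,k,l\}=\{1,2,3,4\}$.

If $m_{12}=3$, then $L$ is the join of two hexagons, that is,~$L_{36}$. Let
$m_{12}=2$. Name the gaps $a_1c_2$, $c_1a_2$, $a_3c_4$, $c_3a_4$. Then $L$ is
a bilinear combination of the words $aa,cc$ in colours $1,2$ and the words
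$aa,cc$ in colours $3,4$. Its $2\times2$ matrix is non-singular, since
otherwise $L$ is a join of two cycles and $h_{12}=1$. Up to permutations of
rows and columns there are two such matrices. They give $L_{30}$ and~$L_{34}$.

Now let all $m_{ij}\le1$. Then the total number of gaps is $6$, $4$, $2$,
or~$0$.

\textit{Six gaps.} In each colour the three gaps end either in one vertex or
in three different vertices. If the second possibility occurs, let it occur in
colour~$1$. In either case, using~(T) in the second, we find vertices
$c_2,c_3,c_4$ that form gaps with each other and with vertices of colour~$1$.
Hence $L=\ell_0+\ell_2x_2+\ell_3x_3+\ell_4x_4$, where the $\ell_j$ are linear
forms in colour~$1$, and $\ell_2,\ell_3,\ell_4$ are non-zero and either all
equal or all different. If they are equal, then some vertex has the link
$x_2+x_3+x_4+\mathrm{const}$, which is not a sphere. If they are different, a
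substitution $x_j\mapsto\bx_j$ removes~$\ell_0$, and $L\cong L'_{36}$.

\textit{Four gaps.} Say $m_{12}=m_{13}=1$ and $m_{14}=m_{23}=0$. No vertex
lies in exactly two gaps, so the two gaps at colour~$1$ end in different
vertices. Then (T) contradicts $m_{23}=0$.

\textit{Two gaps.} Name them $c_1c_2$ and $c_3c_4$. The coefficient of~$x_1$
has type~$12$ and contains neither $x_2$ nor $x_3x_4$. So it equals
$x_3+x_4+\mathrm{const}$. The same argument applies to~$x_2$, whence
$L=(x_1+x_2)(x_3+x_4)+\sum\alpha_ix_i+\delta$. If $\alpha_3=\alpha_4$, then
$\lk a_1$ has two vertices of colour~$2$ and degree~$6$, which is impossible
in type~$14$. So $\alpha_3\ne\alpha_4$, and likewise $\alpha_1\ne\alpha_2$.
Thus $L$ is isomorphic to $L_{40}$ or to $L_{40}+1\cong L_{40}$.

\textit{No gaps.} Call a triple of vertices of colours $1,2,3$
\textit{missing} if it is not a triangle. All links have type~$14$. Hence each
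of the nine vertices lies in exactly two missing triples, and these have no
other common vertex. So the missing triples are the six nodes of a simple
cubic graph, whose edges are our nine vertices and are properly coloured. The
edges of colours $1$ and $2$ form a hexagon $t_1\ldots t_6$. Some edge of
colour~$3$ joins an odd node to an even one, say $t_1$ to~$t_4$. The edges
$t_1t_4$, $t_2t_3$, $t_5t_6$ are three vertices of~$L$ of different colours,
and every missing triple contains one of them. So the other six vertices span
an octahedron in~$L_{123}$. But $H_2(L_{123};\Z_2)$ has rank~$2$ by Alexander
duality, and its non-zero elements are the three links of colour~$4$. These
have type~$14$, a contradiction.
\end{proof}

The partition $12|34$ of colours will be called \textit{special} for $L_{34}$,
$L_{36}$, and~$L_{40}$. Colour~$1$ will be called the \textit{axis}
of~$L'_{36}$. Let $P$ be a sphere of type~$14$. A numbering of the vertices of
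each of its colours by~$\Z_3$ is \textit{adapted} to~$P$ if the two words
of~$P$ are $z\pm(1,1,1)$, where $z\in\Z_3^3$ is the centre. An adapted
numbering is unique up to a shift in each colour and a common change of sign.

\begin{propos}\label{p_local}
\textup{(a)} In $L_{34}$ and $L_{40}$, the only gap of a vertex with link of
type~$12$ joins two colours from the same part of the special partition. The
other end of this gap has link of type~$8$ in~$L_{34}$ and of type~$12$
in~$L_{40}$.

\textup{(b)} Let $O,P,P'$ be the links of a non-axis colour in~$L'_{36}$,
where $O$ is a word. In the axis position, $O$ has the letter of the centre
of~$P$. The words of~$P'$ are obtained from those of~$P$ as follows. Nothing
changes in the axis position. In each of the other two positions one word
changes its letter to that of the centre of~$P$, and different words change in
these two positions. In such a position $O$ has the letter of the word that
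does not change, and the vertex with this letter has link of type~$8$.

\textup{(c)} Let $P,P'$ be the two links of type~$14$ of one colour
in~$L_{40}$, and let $z$ be the vertex absent from the third link. Both
centres contain~$z$. In each of the other two colours the two centres contain
the two different vertices with links of type~$14$. A numbering adapted to~$P$
is adapted to~$P'$, and the two centres have the same sum of coordinates.
\end{propos}

\begin{proof}
By symmetry it is enough to consider one colour. In~(a) the gap is $a_1c_2$
for~$L_{34}$ and $c_1c_2$ for~$L_{40}$. Assertion~(b) is read
from~\eqref{e_36}; the vertices with links of type~$8$ are $c_2,c_3,c_4$.
For~(c) we use~\eqref{e_40}, where the centres are $cbb$ and $caa$. Choose the
numbering in which $aca$, $cbb$, $bac$ are $(-1,-1,-1)$, $(0,0,0)$, $(1,1,1)$.
Then $abc$, $caa$, $bcb$ are $(-1,0,1)$, $(0,1,-1)$, $(1,-1,0)$, as required.
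\end{proof}

\section{Classification of $15$-vertex triangulations}
\label{s_class}

We start with two facts that hold for any number of vertices. Two-coloured
subgraphs are used in a similar way to recognize spheres in~\cite{BaSa}.
Throughout, $i,j,k,l,m$ are the five colours in some order.

\begin{propos}\label{p_h}
Let $K$ be a balanced four-dimensional manifold. Then
\begin{equation}\label{e_sum}
\sum_{v\text{ of colour }i}h_{jk}(\lk v)=h_{jk}+h_{lm}+\chi(K)-2.
\end{equation}
If $\chi(K)\ne2$, then the graph $K_{ij}-w$ contains a cycle for every
vertex~$w$ of~$K_{ij}$. In this case every colour has at least three vertices
and all $h_{ij}\ge3$.
\end{propos}

\begin{proof}
The graph $K_{ij}$ is connected, since $K$ is strongly connected. The
left-hand side of~\eqref{e_sum} is the sum of the numbers
$1-\chi((\lk v)_{jk})$, which is $\chi(K_{ijk})-\chi(K_{jk})$. The manifold
$K$ is glued from regular neighbourhoods of $K_{ijk}$ and $K_{lm}$ along a
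closed three-dimensional manifold. Hence $\chi(K_{ijk})+\chi(K_{lm})=\chi(K)$,
and \eqref{e_sum} follows.

Let $w$ have colour~$j$ and degree~$d$ in~$K_{ij}$. Suppose that two adjacent
tetrahedra of $\lk w$ have different vertices $v,v'$ of colour~$i$. Then the
link in~$K$ of their common triangle is a cycle through $v,w,v'$. As $\lk w$
is strongly connected, it follows that $K_{ij}-w$ is connected. Suppose that
it is a tree, so that $\chi(K_{ij})=2-d$. Then the link of every triangle of
colours $k,l,m$ passes through~$w$. Hence $K_{klm}=(\lk w)_{klm}$, which is a
three-dimensional sphere with $d$ open vertex stars removed and has Euler
characteristic~$d$. We get $\chi(K)=2$.

So if $\chi(K)\ne2$, then $K_{ij}-w$ always contains a cycle. This cycle has
two vertices of colour~$j$ other than~$w$. Also $K_{ij}$ is not a cycle, so it
has a vertex of degree $d\ge3$. Deleting this vertex shows that
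$h_{ij}\ge1+(d-1)\ge3$.
\end{proof}

\begin{theorem}\label{t_class}
A balanced four-dimensional manifold with at most $15$ vertices is either a
piecewise linear sphere or is isomorphic to one of the complexes
$X,X_1,X_2,X_3,X_4,E_4$. In particular, $\CP^2$ has exactly five balanced
triangulations with the minimal number of vertices.
\end{theorem}

\begin{proof}
Let $K$ be such a manifold, different from a sphere and from~$E_4$. It is not
a suspension, so every colour has exactly three vertices. By
Proposition~\ref{p_top} we have $\chi\ge3$. By Proposition~\ref{p_h} the
number $m_{ij}=4-h_{ij}$ of gaps between two colours is at most~$1$. The
number $h_{jk}(\lk v)=h_{lm}(\lk v)$ will be called the \textit{weight} of the
partition $jk|lm$ at the vertex~$v$. Formula~\eqref{e_sum} says that the three
weights of $jk|lm$ in colour~$i$ have sum
\begin{equation}\label{e_w}
6+\chi-m_{jk}-m_{lm}\ge7.
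\end{equation}

Let $d(v)$ be the number of gaps containing~$v$. By
Proposition~\ref{p_spheres} we have $d(v)\in\{0,1,2,4\}$. For $d(v)=1,2,4$ the
link is $L_{28}$, $L_{24}$, $L_{16}$ respectively, and all weights are at
most~$2$. So by~\eqref{e_w} every colour has a vertex with $d(v)=0$.

\smallskip
\textit{Case 1. Some vertex lies in four gaps.} Name these gaps
$c_1c_5,\dots,c_4c_5$. Then $K=x_5+\lk a_5$. The links of $a_5$ and $b_5$
contain all vertices of the other colours and inherit the gaps between them.
So the weight of $jk|lm$ at $a_5$ and at~$b_5$ is at most
$\min(h_{jk},h_{lm})$, while at~$c_5$ it is~$1$. By~\eqref{e_sum} we must have
$\chi=3$, $h_{jk}=h_{lm}$, and equality in these estimates. Thus all gaps of
the two links are gaps of~$K$, and each link is $L'_{36}$ or~$L_{40}$. The
sphere $L'_{36}$ is excluded, since all three vertices of its axis lie in
gaps. So $f_4=16+40+40=96$.

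If $v$ has colour $j\le4$ and $d(v)=0$, then the edge $vc_5$ has link of
type~$8$, so $\lk v$ has at most $36$ tetrahedra. Since $28+28+36<96$, only
one vertex of colour~$j$ lies in gaps, namely~$c_j$. Hence the two gaps of
$\lk a_5\cong L_{40}$ have ends $c_1,\dots,c_4$, and $K\cong X_1$.

\smallskip
\textit{Case 2. There are $g\ge1$ gaps and $d(v)\le2$ for all~$v$.} We claim
that in each colour at most one vertex lies in gaps. Suppose that $wv$ and
$w'u$ are gaps, where $w\ne w'$ have colour~$i$ and $v,u$ have colours $j,k$.
By~(T), $uv$ is a gap. A further gap at $w$ or~$w'$ would give, by~(T), a
third gap at $u$ or~$v$. So $m_{il}=m_{im}=0$. A gap between the colours $j$
and $l$ cannot end in~$v$, so by~(T) it would give $m_{il}=1$. Hence
$m_{jl}=0$, and similarly $m_{km}=0$. Now the weights of $jl|km$ in colour~$i$
have sum at least~$9$ by~\eqref{e_w}, and at most $2+2+4$. This proves the
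claim.

We may therefore assume that all gaps have the form $c_ic_j$. For each gap the
polynomial $K$ has no monomials divisible by $x_ix_j$. Note also that two
spheres from Example~\ref{ex_table} together have at most $80$ tetrahedra, and
never~$78$.

\smallskip
\textit{Case 2a. There are gaps $c_1c_2$ and $c_1c_3$.} Let $v$ have
colour~$4$ and $d(v)=0$. Then $c_1$ lies in at least two gaps of $\lk v$, so
this link is $L_{30}$, $L_{34}$, or~$L'_{36}$, and its weights are at
most~$3$. Suppose that $c_4$ lies in a gap. Then the weights of $15|23$ in
colour~$4$ have sum at most~$8$, so $m_{23}=1$ by~\eqref{e_w}. The gaps are
thus $c_1c_2$, $c_1c_3$, $c_2c_3$, $c_4c_5$. The coefficients of $x_1,x_2,x_3$
are hexagons in the colours $4,5$ without the monomial $x_4x_5$, so each is
$x_4+x_5+\mathrm{const}$. But then the edge $c_4a_5$ has the link
$x_1+x_2+x_3+\mathrm{const}$, which is not a sphere. So there are no gaps at
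colour~$4$, and likewise at colour~$5$. Hence $g=2$ or $g=3$.

By~\eqref{e_g}, the links of $a_1$ and $b_1$ have $66+6\chi-2g\ge78$
tetrahedra together. So $\chi=3$, $g=2$, and both links are~$L_{40}$. The
weights of $23|45$, $24|35$, $25|34$ at~$c_1$ are $1,2,2$. By~\eqref{e_w} the
special partitions of the two links are therefore $24|35$ and $25|34$. After
renaming vertices we have $K=x_1H+G$, where $H=x_4+x_5$ and $G=\lk a_1$ has
special partition $24|35$.

Let $G^{st}$ be the value of $G$ at $x_2=s$, $x_3=t$. Neither $G$ nor $G+H$
has gaps between the colours $2$ and~$3$. So the sphere $x_1H+G^{st}$ has
three vertices of colour~$1$. It has at most $14$ triangles, so both $G^{st}$
and $G^{st}+H$ are words. This means that $G^{st}$ is a word with two
different letters.

The edges $a_1c_2$ and $a_1c_3$ have links of type~$14$, so the gaps of $G$ do
not end in $c_2$ or~$c_3$. We may assume that they are $a_2p_4$ and $a_3q_5$.
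Then $G^{00}=pq$. A simultaneous permutation of letters in the colours $4$
and~$5$ preserves~$H$, so we may take $G^{00}=ab$. The word $G^{01}$ begins
with~$a$, and it differs from $G^{00}$ because $a_2c_3$ is an edge of~$G$. So
$G^{01}=ac$, and likewise $G^{10}=cb$. The links of $b_2$ and $b_3$ in~$G$
have type~$14$, so $G^{11}$ differs in both positions from $cb$ and from~$ac$.
Hence $G^{11}=ba$, and $K=X_2$ by~\eqref{e_X2}.

\smallskip
\textit{Case 2b. The gaps are pairwise disjoint.} Let $c_1$ lie in a gap. The
links of $a_1$ and $b_1$ have $62+6\chi-2g$ tetrahedra together, where
$g\le2$. Hence $g=2$ and $\chi=3$. Let the gaps be $c_1c_2$ and $c_3c_4$. The
weights of $12|34$, $13|24$, $14|23$ in colour~$5$ have sums $7,9,9$. We have
$$
K=\ell_{13}x_1x_3+\ell_{14}x_1x_4+\ell_{23}x_2x_3+\ell_{24}x_2x_4+
\ell_1x_1+\dots+\ell_4x_4+\ell_0,
$$
where the coefficients are linear forms in colour~$5$. Since
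$\lk c_1\cong L_{28}$, the sphere $\ell_{13}x_3+\ell_{14}x_4+\ell_1$ has
type~$14$. So $\ell_{13}$ and $\ell_{14}$ are non-zero and different. The same
holds for each row and column of the matrix $(\ell_{ij})$. There are only
three letters, so one diagonal is constant, say $\ell_{14}=\ell_{23}=b$.

The link of~$b_5$ has quadratic part $x_1x_3+x_2x_4$. Substitutions
$x_i\mapsto\bx_i$ remove its linear terms, so it is $L_{30}$ or~$L_{34}$, and
$13|24$ has weight~$2$ at~$b_5$. Hence this partition has weight~$4$ at
another vertex, say~$c_5$. Then $c_1c_3$ and $c_2c_4$ are edges of $\lk c_5$,
so $\ell_{13}=\ell_{24}=a$. Thus $\lk a_5$ has quadratic part $x_1x_4+x_2x_3$,
and it is $L_{30}$ or $L_{34}$ with weight~$2$ for $14|23$. The sums $7,9,9$
now force $\lk a_5\cong\lk b_5\cong L_{34}$ and weight~$1$ for $12|34$
at~$c_5$. After substitutions $x_i\mapsto\bx_i$ we get
$$
K=x_5(x_1+x_2+\alpha)(x_3+x_4+\beta)+x_1x_4+x_2x_3+1.
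$$
If $\alpha=1$, then the edge $a_1a_2$ has the link $x_5(x_3+x_4+\beta)+1$ with
$16$ triangles. So $\alpha=0$, likewise $\beta=0$, and $K=X_3$.

\smallskip
\textit{Case 3. There are no gaps.} In each colour the three triples of
weights add up to $(6+\chi,6+\chi,6+\chi)$. The total weights of $L_{30}$,
$L_{34}$, $L_{36}$, $L'_{36}$, $L_{40}$ are $6,8,9,9,11$. Three of these must
add up to a multiple of~$3$ not less than~$27$. The possibilities are $9+9+9$,
$8+8+11$, $8+11+11$, and $11+11+11$. Comparing the individual weights, we see
that each colour is of one of three kinds.
\begin{itemize}
\item[I.] All three links are~$L_{36}$, with different special partitions.
\item[II.] All three links are~$L'_{36}$.
\item[III.] Each link is $L_{34}$ or~$L_{40}$, at least one is~$L_{40}$, and
the special partitions are different.
\end{itemize}
By the type of an edge we mean the type of its link.

\smallskip
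\textit{Case 3a. Some colour, say~$5$, is of kind~\textup{I}.} Then
$H_{12}H_{34}+H_{13}H_{24}+H_{14}H_{23}=0$, where $H_{ij}$ is a hexagon in the
colours $i,j$. Rename vertices so that $H_{12}$, $H_{13}$, $H_{14}$ are equal
to~$H$. Substituting the same vector $p$ in the colours $1$ and~$2$, we get
$p\otimes H_{24}(p,\cdot)=H_{23}(p,\cdot)\otimes p$. As this holds for
$p=a,b,c$, we have $H_{23}=H_{24}=H$. Similarly $H_{34}=H$, and $K\cong X$.

\smallskip
\textit{Case 3b. There is a colour of kind~\textup{II} and none of
kind~\textup{I}.} A vertex of kind~II lies on three edges of type~$12$, and
they all go to its axis. A vertex of kind~III has one edge of type~$12$ to
each other colour. Let $i$ be of kind~II. Counting these edges, we see that
each colour of kind~III is the axis of exactly one vertex of colour~$i$. If a
colour $j$ of kind~II is the axis of one vertex of colour~$i$, then $i$ is the
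axis of all vertices of colour~$j$, and so $j$ is the axis of all vertices of
colour~$i$. Five colours cannot be split into pairs, so kind~III occurs. It
follows that exactly three colours, say $3,4,5$, are of kind~III.

The edges of type~$8$ between the colours $1$ and $2$ form a perfect matching.
The other six edges have type~$14$ and form a hexagon $y_1\ldots y_6$. With
indices modulo~$6$, put
$$
P_r=\lk(y_{r-1}y_r),\qquad O_r=\lk(y_ry_{r+3})=P_r+P_{r+1}.
$$
Then $O_{r+3}=O_r$. The passage from $P_r$ to $P_{r+1}$ will be called
\textit{step}~$r$. It is described by Proposition~\ref{p_local}(b) applied to
$\lk y_r$. Each colour $t\in\{3,4,5\}$ is the axis of one odd step and one
even step.

Suppose that these two steps are opposite, say steps $1$ and~$4$. Since
$O_1=O_4$, the centres of $P_2$ and $P_4$ agree in position~$t$. So steps $2$
and~$3$ change the same word in this position, and the words $O_2$ and
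$O_3=O_6$ have the same letter there. The corresponding vertex of colour~$t$
is joined by edges of type~$8$ to the vertices $y_2$ and $y_6$, which have the
same colour. This is impossible in kind~III.

We may thus assume that steps $1,\dots,6$ have axes $3,3,4,4,5,5$. Let $z$ be
the letter of the centre of $P_1,P_2,P_3$ in position~$3$. It is also the
letter of $O_1=O_4$ and $O_2=O_5$ in this position. At step~$3$ one of the two
words receives the letter~$z$ in position~$3$. So it is the other word that
changes in this position at steps $4$ and~$5$. A step is determined by its
initial sphere, its axis, and the word that changes in one given non-axis
position. Hence step~$3$ determines step~$4$, and step~$4$ determines
step~$5$. The same argument in positions $4$ and~$5$ shows that each step
determines the next one. Step~$1$ is unique up to renaming vertices, so $K$ is
unique up to an isomorphism. The complex~$X_4$ has no gaps, has a colour of
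kind~II, and is not~$X$. Hence it belongs to this case, and $K\cong X_4$.

\smallskip
\textit{Case 3c. All colours are of kind~\textup{III}.} Denote by $(i;jk|lm)$
the vertex of colour~$i$ with special partition $jk|lm$. By
Proposition~\ref{p_local}(a), the edges of type~$12$ are exactly the edges
joining $u=(i;jk|lm)$ to $w=(j;ik|lm)$, and the vertex $z$ absent from the
link of such an edge has colour~$k$. Suppose that $\lk u\cong L_{40}$. Then
$uz$ has type~$12$, so $z=(k;ij|lm)$. Hence $wz$ has type~$12$ too, and
$\lk w\cong L_{40}$ by the same proposition. The edges of type~$12$ form a
connected graph, as the path $(1;23|45)$, $(2;13|45)$, $(4;13|25)$,
$(1;34|25)$ shows. So all vertex links are~$L_{40}$.

For $s=3,4,5$, let $u_sw_s$ be the edge of type~$12$ between the colours $1$
and $2$ whose link omits a vertex $z_s$ of colour~$s$. For $s\ne t$ put
$P_{st}=\lk(u_sw_t)$. We apply Proposition~\ref{p_local}(c) to the links of
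all $u_s$ and~$w_t$. It shows that the centre of $P_{st}$ contains $z_s$
and~$z_t$. It also shows that one numbering is adapted to all six spheres and
that their centres have the same sum of coordinates. Hence $P_{34}$ and
$P_{43}$ have the same centre $\{z_3,z_4,y\}$. The centres of $P_{35}$ and
$P_{45}$ contain~$z_5$. So $y\ne z_5$, and the third vertex of colour~$5$ is
joined by edges of type~$12$ to both $u_3$ and~$u_4$. This is impossible in
kind~III.
\end{proof}

\section{The minimal number of simplices}
\label{s_min}

\begin{theorem}\label{t_min}
Let $K$ be a balanced four-dimensional manifold with $\chi(K)\ge3$, for
example a triangulation of~$\CP^2$ with a chess colouring. Then
$$
f_0\ge15,\qquad f_1\ge84,\qquad f_2\ge216,\qquad f_3\ge240,\qquad f_4\ge96.
$$
If equality holds in any of the last four inequalities, then $K\cong X_1$.
\end{theorem}

\begin{proof}
By Theorem~\ref{t_class} we may assume that $f_0\ge16$. Put
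$$
e=(f_0-15)+\sum_{i<j}(h_{ij}-3).
$$
All terms are non-negative by Proposition~\ref{p_h}. We have
$f_1=\sum h_{ij}+4f_0-10$, so \eqref{e_DS} gives
\begin{gather*}
f_1=80+e+3(f_0-15),\qquad f_4=70+2e+6\chi,\\
f_2=170+4e+2(f_0-15)+10\chi.
\end{gather*}
Thus it suffices to prove that $e\ge5$.

Call a colour \textit{small} if it has three vertices and \textit{large}
otherwise. Call a pair of colours \textit{tight} if $h_{ij}=3$. Let a large
colour $i$ with $\nu$ vertices form a tight pair with a small colour~$j$ with
vertices $w_1,w_2,w_3$. Each vertex of colour~$i$ is adjacent to two or three
of the~$w_r$. Let $t$ of them be adjacent to all three. Then
$3=h_{ij}=\nu+t-2$, so $(\nu,t)$ is $(4,1)$ or $(5,0)$. Since $K_{ij}-w_r$
contains a cycle, at least $2-t$ vertices of colour~$i$ form a gap with~$w_r$.
This excludes $(5,0)$. So colour~$i$ consists of a vertex $v_0$ adjacent to
all~$w_r$ and of three vertices $v_1,v_2,v_3$ with gaps $v_rw_r$.

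Suppose that $j$ also forms a tight pair with another large colour~$k$, with
vertices $v'_0,\dots,v'_3$ numbered in the same way. By~(T), $v_rv'_s$ is a
gap for different $r,s\ge1$. Then $K_{ik}-v_0$ is a forest, contrary to
Proposition~\ref{p_h}. So a small colour forms a tight pair with at most one
large colour. If there are $q$ large colours, this gives $e\ge q+(5-q)(q-1)$,
which is at least~$5$ for $2\le q\le5$.

Now let $i$ be the only large colour, and suppose that $e\le4$. Let $J$ be the
set of colours forming tight pairs with~$i$. It is non-empty, so colour~$i$
has four vertices. Let $j\in J$ form a tight pair with a small colour~$k$.
Then there is a gap $w_ru$ between the colours $j$ and~$k$, and by~(T)
\begin{equation}\label{e_two}
v_su\text{ is a gap for both }s\in\{1,2,3\}\setminus\{r\}.
\end{equation}
So $u$ lies in two gaps with colour~$i$, and $k\notin J$. Thus no pair inside
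$J$ is tight, and
$$
4\ge e\ge1+(4-|J|)+\binom{|J|}2.
$$
Hence $|J|$ is $1$ or~$2$, and both inequalities are equalities. This means
that every pair of small colours not contained in~$J$ is tight, and that
$h_{ik}=4$ for $k\notin J$. The latter says that there are exactly two gaps
between the colours $i$ and~$k$. Also $f_4=78+6\chi\ge96$.

The links of colour~$i$ are ternary. So a vertex of this colour lies in
$d=0,1,2$, or $4$ gaps, and its link has at most $40$, $28$, $24$, or $16$
tetrahedra respectively. The four numbers $d$ have sum $8+|J|$. The sets of
values $(4,2,2,1)$, $(4,4,1,1)$, $(4,2,2,2)$ give $f_4\le92$. Two
possibilities remain.

If $|J|=2$, then the values are $(4,4,2,0)$, and $f_4\ge96$ forces the last
link to be~$L_{40}$. But this link inherits five gaps from the five tight
pairs of small colours, whereas $L_{40}$ has two.

If $J=\{j\}$, then the values are $(4,4,1,0)$, and we may assume that $v_1$
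lies in only one gap. By~\eqref{e_two} the three gaps between $j$ and the
other small colours all end in~$w_1$. Then $\lk w_1$ has two vertices of each
of these colours and three vertices of colour~$i$. There is no such sphere in
Proposition~\ref{p_spheres}. So $e\ge5$.
\end{proof}

\section{Sphere bundles over the two-dimensional sphere}
\label{s_bundle}

The three links of colour~$5$ in~$X_1$ are $1$, $L_{40}$, and $L_{40}+1$. We
now extend this triple of forms to all odd dimensions.

\begin{constr}
Let $N=n+1$ be even. Let $A_N$ be the polynomial that is equal to~$1$ exactly
on the $2N$ strings in $\{0,1\}^N$ with at most one change between consecutive
entries. Put $M_N=A_N+1$.
\end{constr}

\begin{theorem}\label{t_bundle}
For odd $n\ge5$ the complex $M_{n+1}$ is a balanced manifold with $3n+3$
vertices. It is piecewise linearly homeomorphic to $S^2\times S^{n-2}$ if
$n\equiv1\pmod4$, and to the non-trivial linear $S^{n-2}$-bundle over~$S^2$ if
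$n\equiv3\pmod4$. No balanced triangulation of these manifolds has fewer
vertices.
\end{theorem}

Let $P$ be the union of the $n$-simplices of~$A_N$ all of whose vertices are
finite. They are spanned by $N$ consecutive vertices in the cyclic order
$a_1,\dots,a_N,b_1,\dots,b_N$. This is the complex $B(1,N)$ of Klee and
Novik~\cite{KlNo12}, and $P\approx S^1\times D^{n-1}$. Indeed, $P$ is
orientable and is obtained from a chain of $2N$ simplices by identifying its
two end faces. Let $U$ be the union of the other $n$-simplices of~$A_N$. Let
$R$ be the closed complement of~$P$ in the sphere $c\cdots c=1$, which is the
boundary of the cross-polytope on the finite vertices. Then
$$
A_N=P\cup U,\qquad M_N=R\cup U.
$$
If a simplex of~$U$ has only finite vertices, then the function $A_N$ is not
constant on the strings that extend it. So this simplex lies in
$P\cap R=\partial P$. In particular, $P$ is a full subcomplex of~$A_N$.

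\begin{propos}\label{p_AN}
The complex $A_N$ is a piecewise linear sphere for every even~$N$.
\end{propos}

\begin{proof}
Let $F=\bx F_0+xF_1$ be a form with a distinguished variable~$x$. Its
\textit{doubling} is the form $F'=\bx\bx'F_0+xx'F_1$ with one more colour. It
is the union of the joins of the arcs $c\,a'a\,c'$, $c\,b'b\,c'$, $c\,c'$ with
$F_0$, $F_1$, $F_0+F_1$ respectively, where zero forms are omitted. The
suspension over~$F$ has the same description with three arcs of length two.
So the doubling of a sphere is a sphere.

Let $Q_r$ be the indicator polynomial of non-decreasing strings of length~$r$.
Then $Q_1=1$ is a zero-dimensional sphere. For $r\ge2$ we have
$$
Q_r=\bx_1\bx_2\,Q_{r-2}(x_3,\dots,x_r)+x_2x_3\cdots x_r,
$$
which becomes the doubling of $Q_{r-1}$ after exchanging $a_1$ and~$c_1$.
Hence all $Q_r$ are spheres.

Now we use induction on~$N$. The form $A_2=1$ is a circle. Let $N\ge4$. The
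substitution $(x_1,\dots,x_N)\mapsto(x_2,\dots,x_N,\bx_1)$ preserves~$A_N$.
It acts transitively on the finite vertices and on the vertices~$c_i$. The
link of~$a_1$ is~$Q_{N-1}$. If $x_1\ne x_3$, then $A_N$ does not depend
on~$x_2$. If $x_1=x_3$, then $A_N=1$ requires $x_2=x_1$. Therefore
$$
\lk c_2=\bx_1\bx_3\,A_{N-2}(0,x_4,\dots,x_N)+x_1x_3\,A_{N-2}(1,x_4,\dots,x_N).
$$
This is the doubling of~$A_{N-2}$, so $A_N$ is a manifold.

Let $\Lambda$ be the full subcomplex on $c_1,\dots,c_N$. We claim that a set
of these vertices is a simplex if and only if it omits at least one odd and at
least one even colour. By symmetry we may assume that the set contains~$c_2$.
The claim then follows by induction from the formula for $\lk c_2$. Indeed,
$c_1$ and $c_3$ are the poles of the suspension, and the edge $c_1c_3$ has the
same link as the vertex $c$ of the first colour in~$A_{N-2}$.

Thus $\Lambda$ is the join of the boundaries of two $(N/2-1)$-simplices, and
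$\Lambda\approx S^{n-2}$. The link in $A_N$ of its maximal simplex
$c_3\cdots c_N$ is the quadrangle $\gamma=a_1a_2b_1b_2$. This quadrangle goes
once around the cyclic order, so it generates~$\pi_1(P)$. The complement of
$\Lambda$ deformation retracts onto~$P$, and $\Lambda$ has codimension two.
Hence $\gamma$ generates $\pi_1(A_N)$. But $\gamma$ is contractible in the star
of~$c_3$, so $A_N$ is simply-connected.

By duality, $H_q(A_N,P)\cong H^{n-q}(\Lambda)$. This group is $\Z$ for $q=2$
and $q=n$, and is zero otherwise. The map $H_2(A_N,P)\to H_1(P)=\Z$ is onto,
so it is an isomorphism. Therefore $A_N$ is a homotopy sphere. It is a
piecewise linear sphere by Proposition~\ref{p_top} if $n=3$, and by the
generalized Poincar\'e theorem if $n\ge5$.
\end{proof}

\begin{propos}\label{p_w2}
In a ternary manifold the Stiefel--Whitney class $w_2$ is represented by the
cochain on the dual cell decomposition that equals $1$ on quadrangles and $0$
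on hexagons.
\end{propos}

\begin{proof}
We use the formula of R.\,Z.\,Goldstein and E.\,C.\,Turner~\cite{GoTu76}. In
an ordered triangulation the class dual to $w_2$ is represented by the
following cycle modulo~$2$. The coefficient of an $(n-2)$-simplex $\sigma$ is
the number of simplices $\tau\supseteq\sigma$ such that each vertex of
$\tau\setminus\sigma$ is preceded by an odd number of vertices of~$\sigma$.

Order the vertices by colours. Let $\sigma$ omit the colours $i<j$, and let
its link be a $2t$-gon. A vertex of colour~$i$ is allowed when $i$ is even,
and a vertex of colour~$j$ when $j$ is odd. So modulo~$2$ the coefficient is
$1+t(i+1)+tj=(1+t)+t(i+j)$. The term $t(i+j)$ is the coboundary of the cochain
that assigns to a dual edge the colour omitted by the corresponding
$(n-1)$-simplex. The term $1+t$ is the cochain in the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_bundle}]
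By Proposition~\ref{p_AN}, both $R$ and $U$ are complements of open regular
neighbourhoods of circles in~$S^n$. Circles in $S^n$ are unknotted for
$n\ge4$, so $R\approx U\approx D^2\times S^{n-2}$. We have seen that
$R\cap U=\partial P$. So $M_N$ is glued from two copies of $D^2\times S^{n-2}$
along their boundaries. (The construction in~\cite{WaZh} also starts from two
such pieces, but inserts a collar between them.) Every piecewise linear
homeomorphism of $S^1\times S^{n-2}$ is concordant to a composition of
reflections of the factors and of the twist given by the generator of
$\pi_1SO(n-1)$; see~\cite{Kat69} and also~\cite{Bro67},~\cite{LaSh69}. Hence
$M_N$ is one of the two linear $S^{n-2}$-bundles over~$S^2$. It is
simply-connected, $H_2(M_N;\Z_2)=\Z_2$, and the bundle is trivial if and only
if $w_2=0$.

We compute $w_2$ using chains modulo~$2$ in the dual cell decomposition. Let
$\iota$ be the automorphism of~$M_N$ that exchanges $a_i$ and $b_i$ for
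all~$i$. Let $D$ be the quadrangle dual to $c_3\cdots c_N$. Then $\iota$ acts
on the cycle $\partial D$ by a half-turn.

Replace $x_i$ by $\bx_i$ for all even~$i$ in the $2N$ strings defining~$A_N$.
The new strings have at least $N-2$ changes, so they are simplices of~$R$.
They form a dual cycle~$\lambda$, which changes the coordinates in the order
$1,\dots,N,1,\dots,N$ and on which $\iota$ also acts by a half-turn. As $R$ is
simply-connected, $\lambda=\partial D'$ for a chain $D'$ of cells dual to
interior simplices of~$R$. These cells are square faces of the $N$-cube.
Reversing one block $1,\dots,N$ by transpositions shows that $\lambda$ bounds
a sum of $\binom N2$ squares in the cube. Every two-dimensional cycle in the
cube is a sum of boundaries of three-dimensional faces, so it has an even
number of squares. Hence the number of squares in~$D'$ is congruent to
$\binom N2$ modulo~$2$.

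Write $\partial D=\eta+\iota\eta$ and $\lambda=\eta'+\iota\eta'$, where $\eta$
and $\eta'$ are halves of these cycles. Join the initial points of $\eta$ and
$\eta'$ by a dual path~$\zeta$. Then $\eta+\eta'+\zeta+\iota\zeta$ is a cycle,
so it is the boundary of a chain~$C$. Consequently
$$
Z=D+D'+C+\iota C
$$
is a cycle. The chain $D'$ does not meet~$\Lambda$, and $\iota$
fixes~$\Lambda$. So $Z$ has odd intersection number with~$\Lambda$ and
generates $H_2(M_N;\Z_2)$. The chains $C$ and $\iota C$ have equally many
quadrangles, so by Proposition~\ref{p_w2}
$$
\langle w_2,Z\rangle\equiv1+\binom N2\pmod2.
$$
For even $N$ this vanishes exactly when $N\equiv2\pmod4$. Finally, $M_N$ has
all $3N$ vertices, and this number is minimal by the bound from~\cite{Gai09}
recalled in the introduction.
\end{proof}

\begin{remark}
By Theorem~\ref{t_class}, neither $S^2$-bundle over~$S^2$ attains the bound
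$3n+3$. We do not know whether $S^2\times S^{n-2}$ attains it for any $n\ge6$
with $n\not\equiv1\pmod4$. Nor do we know whether the quaternionic projective
plane has a balanced triangulation with $27$ vertices.
\end{remark}

\end{document}
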